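# The Caffarelli–Kohn–Nirenberg theorem in rearrangement-invariant spaces: the full interpolation inequality and the exact range of symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the three-norm Caffarelli–Kohn–Nirenberg inequality for all real weight exponents and all triples of rearrangement-invariant Banach function spaces. For Lorentz spaces the answer is an explicit list of conditions, including all endpoints. We also prove a Pólya–Szegő principle, with constant one, for gradients multiplied by a decreasing log-convex radial weight. Schwarz symmetrization fails for such weights. Using this principle, we find all exponents for which radial functions determine the best two-norm constant in every pair of spaces. In particular, we answer both questions left open by Martín and Ortiz.

## 1. Introduction

Let $n\ge2$, $0<\theta\le1$ and $a,b,c\in\mathbb R$. Let $X,Y,Z$ be rearrangement-invariant (r.i.) Banach function spaces on $\mathbb R^n$ in the sense of [BS]. We study the inequality

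$$
\big\||x|^{-b}f\big\|_Y\le C\,\big\||x|^{-a}\nabla f\big\|_X^{\theta}\,\big\||x|^{-c}f\big\|_Z^{1-\theta},\qquad f\in C_c^\infty(\mathbb R^n).\tag{CKN}
$$

The last factor is omitted when $\theta=1$. An inequality with an infinite factor on the right is regarded as true. Put

$$\delta=b-\theta a-(1-\theta)c .$$

### Known results

Caffarelli, Kohn and Nirenberg [CKN] characterized (CKN) for Lebesgue spaces with locally integrable weights. Rabier [Ra] treated more singular weights. Wang [W] studied the case where $X$ is a Lebesgue space and $Y,Z$ are weak Lebesgue spaces, for a restricted range of $a$. For unweighted interpolation inequalities in Lorentz and r.i. spaces, see [BKO, FFRS].

For general r.i. spaces with weights, the best previous result is due to Martín and Ortiz [MO]. It covers $\theta=1$, $b\ge0$, $a\le b$. They prove that (CKN) then holds if and only if the operator

$$\mathcal H_{a,b}h(r)=r^{-b}\int_r^\infty\rho^a h(\rho)\,d\rho,$$

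acting on radial functions, is bounded from $X$ to $Y$. Let $C_{\rm opt}$ be the best constant for $\theta=1$, and $C_{\rm rad}$ the best constant for radial functions. They show that $C_{\rm opt}\le2C_{\rm rad}$, and that $C_{\rm opt}=C_{\rm rad}$ if $a\le0$ or $b\ge a+1$. They leave two questions open:

1. Does the characterization extend to $b<0$?
2. Is $C_{\rm opt}=C_{\rm rad}$ when $0<a\le b<a+1$?

In the classical Lebesgue range, the symmetry problem was solved by Dolbeault, Esteban and Loss [DEL] for $X=L^2$, and by Fan, Li and Zhang [FLZ] for $X=L^p$, $1<p<n$. Those proofs absorb the weights into the measures, which is not possible for general r.i. norms.

### The characterization

Let $B_r$ be the centered ball of radius $r$, and let $A_j=B_{2^{j+1}}\setminus B_{2^j}$. We identify a sequence $(\xi_j)_{j\in\mathbb Z}$ with the function $\sum_j\xi_j1_{A_j}$, and write $\|\xi_j\|_X$ for its norm. Two conditions on sequences appear.

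**Condition $(D_{a,b,c})$.** For all sequences $s_j\ge0$ that vanish near $+\infty$ and are constant near $-\infty$,

$$\|2^{-jb}s_j\|_Y\le C\,\|2^{-j(a+1)}(s_{j+1}-s_j)\|_X^\theta\,\|2^{-jc}s_j\|_Z^{1-\theta}.$$

**Condition $(M)$.** For all sequences $h_i,z_i\ge0$ and all finite families $\mathcal I$ of disjoint finite intervals of $\mathbb Z$,

$$\Big\|\sum_{I\in\mathcal I}\Big(\sum_{i\in I}2^ih_i\Big)^{\theta}z_{\max I}^{1-\theta}\,1_{A_{\min I}}\Big\|_Y\le C\,\|h_i\|_X^\theta\,\|z_i\|_Z^{1-\theta}.$$

**Theorem A.** *Let $X,Y,Z$ be arbitrary r.i. spaces.*

1. *If $\delta<0$, then (CKN) fails.*
2. *If $\delta>0$, then (CKN) is equivalent to $(D_{a,b,c})$, and also to its own restriction to radial functions.*
3. *If $\delta=0$ and either $\theta=1$ or $a=c$, then (CKN) holds if and only if $(D_{a,b,c})$ and $(D_{0,0,0})$ hold.*
4. *If $\delta=0$, $\theta<1$ and $a\ne c$, then (CKN) holds if and only if $(D_{a,b,c})$ and $(M)$ hold.*

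The case $\theta=1$ answers the first question.

**Corollary 1.** *Let $\theta=1$. If $a<b$, then (CKN) holds if and only if $\mathcal H_{a,b}:X\to Y$ is bounded. If $a=b$, it holds if and only if $\mathcal H_{a_+,a_+}:X\to Y$ is bounded, where $a_+=\max\{a,0\}$. For $a=b<0$, boundedness of $\mathcal H_{a,b}$ is not sufficient.*

For Lorentz spaces $L^{p,q}$ we allow $1<p<\infty$ with $1\le q\le\infty$, and also $p=q\in\{1,\infty\}$.

**Theorem B.** *Let $0<\theta<1$, $Y=L^{p_0,q_0}$, $X=L^{p_1,q_1}$ and $Z=L^{p_2,q_2}$. Put*

$$\alpha=\frac n{p_1}-1-a,\quad \beta=\frac n{p_0}-b,\quad\gamma=\frac n{p_2}-c,\quad \kappa=\frac\theta{q_1}+\frac{1-\theta}{q_2}-\frac1{q_0}.$$

*Then (CKN) holds if and only if all of the following hold:*

- *(i) $\beta=\theta\alpha+(1-\theta)\gamma$ and $\delta\ge0$.*
- *(ii) If $|x|^{-c}1_{B_1}\in Z$, then $|x|^{-b}1_{B_1}\in Y$.*
- *(iii) $\kappa\ge0$ if $\alpha=\gamma$, and also if $\delta=0$ and $a\neq c$.*
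- *(iv) $\kappa\ge\theta$ if $\alpha=\gamma=0$, and also if $\delta=0$ and $(p_1,p_2)=(n,\infty)$.*

For Lebesgue spaces with finite exponents and $\beta,\gamma>0$, these are the conditions of [CKN]. The second clause of (iii) is invisible in that scale, because $\delta=0$ gives $\kappa=\theta/n$. In general it is a real obstruction. For example, in $\mathbb R^3$ the inequality

$$\big\||x|^{-b}f\big\|_{L^3}\le C\|\nabla f\|_{L^2}^{1/2}\big\||x|^{-2b}f\big\|_{L^{2,\infty}}^{1/2}$$

holds for $b=0$ and fails for every $b\ne0$. Yet $(D_{0,b,2b})$ and $(D_{0,0,0})$ both hold for $b<1/2$, so $(M)$ cannot be replaced by $(D_{0,0,0})$ in Theorem A.

Condition (iv) also shows that the case $\alpha=\gamma=0$, $p_1>1$ must be excluded from the weak-type statement in [W]. Compare [MO, Remark 5.7] for $\theta=1$.

### Symmetrization and best constants

Write $u\prec v$ if $\int_0^tu^*\le\int_0^tv^*$ for all $t>0$, where $u^*$ is the decreasing rearrangement of $|u|$. This implies $\|u\|_X\le\|v\|_X$ for every r.i. space $X$.

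Schwarz symmetrization can increase $\||x|^{-a}\nabla f\|_X$ by an arbitrarily large factor when $a>0$, since it moves a distant bump to the origin. The following theorem replaces it.

**Theorem C.** *Let $\omega\in C^1(0,\infty)$ be positive, nonincreasing and log-convex, with $\omega(|x|)\in L^1_{\rm loc}(\mathbb R^n)$. Let $f$ be Lipschitz with compact support in $B_L$. Then there is a radial nonincreasing function $f^\sharp$, locally absolutely continuous in $r>0$ and vanishing for $r\ge L$, such that $0\le f^\sharp\le\|f\|_\infty$ and*

$$\omega|\nabla f^\sharp|\prec\omega|\nabla f|,\qquad \omega f\prec\omega f^\sharp .$$

This answers the second question and leads to the exact range of symmetry.

**Theorem D.** *Let $\theta=1$ and $a\le b$. Then $C_{\rm opt}=C_{\rm rad}$ in $(0,\infty]$ for every pair of r.i. spaces if and only if $b\ge0$ or $b\ge a+1$.*

We make no claim about the existence of optimizers, or about best constants for $\theta<1$.

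The proof of Theorem A starts with dyadic annuli and subtraction of means, as in [CKN, NS]. Its last case uses Maz'ya's truncation at dyadic levels [Ma]. Theorem C replaces the substitution $u=|x|^{-a}|f|$ of [MO] by a nonlinear one, which depends on the distribution function of its own output and is found by a fixed point argument.

## 2. Preliminaries

We identify radial functions with their profiles and write $u^\star$ for the Schwarz symmetrization of $|u|$. Constants in $\lesssim$ do not depend on the functions or sequences involved.

An r.i. norm depends only on the distribution function, so it is defined for functions on any $\sigma$-finite measure space. We write $\bigoplus_ju_j$ for the function equal to $u_j$ on the $j$-th member of a disjoint union of measure spaces. We use the Fatou property and the following standard facts [BS, Chapters 2 and 3].

**(P1)** The relation $u\prec v$ holds if and only if $\int(|u|-\lambda)_+\le\int(|v|-\lambda)_+$ for all $\lambda>0$. Hence $\prec$ is preserved by direct sums, and $\bigoplus u_j\prec\sum u_j$ for $u_j\ge0$. If a linear operator $T$ has norm at most $C$ on $L^1$ and on $L^\infty$, then $Tu\prec Cu$. This applies to averaging, with $C=1$.

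**(P2)** If $K\ge1$ and $|\{|u|>\lambda\}|\le K|\{|v|>\lambda\}|$ for all $\lambda$, then $\|u\|_X\le K\|v\|_X$. In particular, index shifts are bounded in our sequence norms.

**(P3)** If $u\prec U$, and $U,w\ge0$ are radial and nonincreasing, then $wu\prec wU$.

We also need the Pólya–Szegő inequality in the following form.

**(P4)** Let $v\ge0$ be Lipschitz with compact support, and let $K>0$ be continuous. Then $v^\star$ is Lipschitz and

$$\int\big(|\nabla v^\star|-K(v^\star)\big)_+\le\int\big(|\nabla v|-K(v)\big)_+ .$$

Indeed, by the coarea formula the right side is at least

$$\int_0^{\max v}\Big(\operatorname{area}\{v=t\}-K(t)\int_{\{v=t\}}|\nabla v|^{-1}\Big)_+dt,$$

and for $v^\star$ this bound is an equality. For a.e. $t$, symmetrization does not increase the area, by the isoperimetric inequality. It does not decrease the inner integral, which is at most $-\frac d{dt}|\{v>t\}|$, with equality for $v^\star$; see [CF]. Constant $K$ gives $|\nabla v^\star|\prec|\nabla v|$.

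Finally, for $\theta=1$ and all real $a,b$,

$$C_{\rm rad}=\|\mathcal H_{a,b}\|_{X\to Y}.\tag{2.1}$$

This is [MO, Proposition 3.8 and Remark 3.10]. The bound $\le$ follows by integrating $|f'|$. For the reverse bound, test with $f(r)=\int_r^\infty\rho^ah\,d\rho$, where $0\le h\in C_c^\infty(0,\infty)$. General $h$ is reached by truncation, mollification in the variable $r^n$, and the Fatou property.

## 3. Proof of Theorem A

### 3.1. Necessity

Fix a radial $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_{3/2}$.

*Radial tests.* Given $s$ as in $(D_{a,b,c})$, let $f$ be the finite sum $\sum_j(s_j-s_{j+1})\phi(2^{-j}x)$. On $A_j$,

$$f=s_{j+1}+(s_j-s_{j+1})\phi(2^{-j}x).$$

So on $A_j$ we have $0\le f\le s_j+s_{j+1}$ and $|\nabla f|\lesssim2^{-j}|s_{j+1}-s_j|$. Also $f=s_j$ on a fixed proportion of $A_j$. By (P2), the radial case of (CKN) implies $(D_{a,b,c})$.

*Translations.* Apply (CKN) to $f(\cdot-x_0)$ and let $|x_0|\to\infty$. This forces $\delta\ge0$. If $\delta=0$, it gives the unweighted inequality, and hence $(D_{0,0,0})$.

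*Several translations at once.* In case 4, let $h,z,\mathcal I$ be as in $(M)$ and put $\eta_I=\sum_{i\in I}2^ih_i$. Discard the intervals with $\eta_Iz_{\max I}=0$. The function $u_I=\sum_{i\in I}2^ih_i\phi(2^{-i}x)$ satisfies

$$|\nabla u_I|\lesssim\sum_{i\in I}h_i1_{A_i},\qquad \eta_I1_{B_{2^{\min I}}}\le u_I\le\eta_I1_{B_{2^{1+\max I}}}.$$

Since $a\ne c$, we can choose distinct points $y_I\ne0$ with $|y_I|^{a-c}=z_{\max I}/\eta_I$. Set

$$f(x)=\sum_I|y_I|^au_I(x-Ly_I).$$

For large $L$ the supports are disjoint, and $|x|$ is within a factor $2$ of $L|y_I|$ on the $I$-th one. Hence

$$\||x|^{-a}\nabla f\|_X\lesssim L^{-a}\|h_i\|_X,\qquad\||x|^{-c}f\|_Z\lesssim L^{-c}\|z_i\|_Z.$$

Since $a-b=(1-\theta)(a-c)$, we also have $|x|^{-b}f\gtrsim L^{-b}\eta_I^\theta z_{\max I}^{1-\theta}$ on the ball of radius $2^{\min I}$ about $Ly_I$. The powers of $L$ cancel in (CKN), and $(M)$ follows.

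### 3.2. Sufficiency: decomposition

First, $(D_{a,b,c})$ extends to nonnegative sequences that vanish near $+\infty$ and have a finite limit at $-\infty$. If the limit is $0$, apply it to $(s_j-\varepsilon)_+$. If the limit is positive, apply it to $s_{\max\{j,-J\}}$, which is at most $2s_j$ for large $J$. Neither operation increases $|s_{j+1}-s_j|$, and the Fatou property gives the claim.

Assume $(D_{a,b,c})$. Replacing $f$ by $|f|$, we take $f\ge0$ Lipschitz with compact support. Put

$$g=|x|^{-a}|\nabla f|,\qquad G=\|g\|_X,\qquad Q=\||x|^{-c}f\|_Z,$$

and assume that $G$ and $Q$ are finite. For $\theta=1$, ignore all statements about $Z$ and $Q$.

Let $s_j$ be the mean of $f$ on $A_j$, and let $D_j=A_{j-1}\cup A_j\cup A_{j+1}$. This annulus is connected, since $n\geq2$. The standard potential estimate on it reads

$$|f(x)-s_j|\lesssim\int_{D_j}\frac{|\nabla f(y)|}{|x-y|^{n-1}}\,dy,\qquad x\in D_j,$$

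and is uniform in $j$ by scaling. The integral operator has norm $\lesssim2^j$ on $L^1(D_j)$ and on $L^\infty(D_j)$. Therefore

$$2^{-j}|f-s_j|1_{D_j}\prec C|\nabla f|1_{D_j}.\tag{3.1}$$

In particular, $2^{-j}|s_{j+1}-s_j|$ is at most a constant times the mean of $|\nabla f|$ on $D_j$. The $D_j$ have overlap three, so (P1) and (P2) give

$$\|2^{-j(a+1)}(s_{j+1}-s_j)\|_X\lesssim G,\qquad\|2^{-jc}s_j\|_Z\lesssim Q.$$

As $s_j\to f(0)$ when $j\to-\infty$, we conclude that $\|2^{-jb}s_j\|_Y\lesssim G^\theta Q^{1-\theta}$.

Take a smooth cutoff $0\le\psi\le1$, equal to $1$ on $A_0$ and supported in the interior of $D_0$. Put

$$u_j=2^{-ja}\psi(2^{-j}x)\,|f-s_j|,\qquad\lambda_j=2^{j(a-c)}.$$

By (3.1) and (P1),

$$|\nabla u_j|\prec Cg1_{D_j},\qquad\lambda_ju_j\prec C|x|^{-c}f1_{D_j}.\tag{3.2}$$

Since $f\le s_j+2^{ja}u_j$ on $A_j$, it remains to prove

$$\Big\|\bigoplus_j2^{j(a-b)}u_j\Big\|_Y\lesssim G^\theta Q^{1-\theta}.\tag{3.3}$$

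By the Fatou property we may set all but finitely many $u_j$ equal to zero.

Define

$$\sigma_{j,i}=u_j^\star(2^i),\qquad d_{j,i}=\sigma_{j,i}-\sigma_{j,i+1}\ge0.$$

Both vanish for $i\ge j+2$. We identify an array $(\xi_{j,i})$ with $\bigoplus_j\sum_i\xi_{j,i}1_{A_i}$, and call $j$ the row index.

On $A_i$ we have $\sigma_{j,i+1}\le u_j^\star\le\sigma_{j,i}$. Also $2^{-i}d_{j,i}$ is at most a constant times the mean of $|\nabla u_j^\star|$ on $A_i$. By (P4) and (3.2),

$$\|2^{-i}d_{j,i}\|_X\lesssim G,\qquad\|\lambda_j\sigma_{j,i}\|_Z\lesssim Q.\tag{3.4}$$

The left side of (3.3) is at most $\|2^{j(a-b)}\sigma_{j,i}\|_Y$.

### 3.3. Case 2

Write $\sigma_{j,i}=\sum_{k\ge-1}d_{j,j-k}1_{\{i\le j-k\}}$. In row $j$, the $k$-th term is constant on $B_{2^{j-k+1}}$ and zero elsewhere. This ball has measure at most $2|A_{j-k}|$. By (P2),

$$\|2^{j(a-b)}\sigma_{j,i}\|_Y\le2\sum_{k\ge-1}2^{k(a-b)}\|2^{i(a-b)}d_{i+k,i}\|_Y,$$

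where the norms on the right are those of sequences indexed by $i$.

For fixed $k$, let $t_i=2^{ia}d_{i+k,i}$, a finitely supported sequence. By (3.4) and $|t_{i+1}-t_i|\le t_i+t_{i+1}$,

$$\|2^{-i(a+1)}(t_{i+1}-t_i)\|_X\lesssim G,\qquad\|2^{-ic}t_i\|_Z\lesssim2^{-k(a-c)}Q.$$

Applying $(D_{a,b,c})$ to $t$ bounds the $k$-th summand by a constant times

$$2^{k(a-b)-k(1-\theta)(a-c)}G^\theta Q^{1-\theta}=2^{-k\delta}G^\theta Q^{1-\theta}.$$

Since $\delta>0$, the series converges and (3.3) follows.

### 3.4. Case 3

Let $u\ge0$ be Lipschitz with compact support. Applying the extended form of $(D_{0,0,0})$ to $u^\star(2^i)$, and using (P4) as above, gives

$$\|u\|_Y\lesssim\|\nabla u\|_X^\theta\|u\|_Z^{1-\theta}.$$

Take for $u$ a sum of disjointly supported translates of the $u_j$. In the present case $a=b$, and either $\theta=1$ or all $\lambda_j=1$. So (3.2) gives (3.3).

### 3.5. Case 4

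Now $2^{j(a-b)}=\lambda_j^{1-\theta}$. Put

$$w_{j,i}=\lambda_j^{1-\theta}\sigma_{j,i},\qquad\zeta_{j,i}=\lambda_j^\theta w_{j,i},\qquad z_i=\zeta^\star(2^i).$$

We must bound $\|w\|_Y$. By (3.4), $\|z_i\|_Z\lesssim Q$. Moreover,

$$|\{\zeta>t\}|>|B_{2^i}|\quad\Longrightarrow\quad z_i\ge t.\tag{3.5}$$

**Step 1: selecting levels.** The measures $\mu_k=|\{w>2^k\}|$, $k\in\mathbb Z$, are bounded and vanish for large $k$. Define integers $m_k$ by

$$|B_{2^{m_k+1}}|\le\mu_k<|B_{2^{m_k+2}}|,$$

with $m_k=-\infty$ if $\mu_k=0$. The set $\mathcal K=\{k:m_{k+1}<m_k\}$ is finite.

Suppose that $2^\nu\le t<2^{\nu+1}$ and $\mu_\nu>0$. The largest $k$ with $m_k=m_\nu$ belongs to $\mathcal K$. It satisfies $2^{k+1}>t$ and $|\{w>t\}|\lesssim|A_{m_k}|$. By (P2),

$$\|w\|_Y\lesssim\Big\|\sum_{k\in\mathcal K}2^k1_{A_{m_k}}\Big\|_Y.\tag{3.6}$$

**Step 2: selecting a row for each level.** Fix $k\in\mathcal K$ and write $m=m_k$. For each row $j$ that meets $\{w>2^k\}$, let $\pi_j$ be the largest $i$ with $w_{j,i}>2^k$. Then $\mu_k=\sum_j|B_{2^{\pi_j+1}}|$.

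Choose a median $\Lambda>0$, so that the rows with $\lambda_j\ge\Lambda$ and the rows with $\lambda_j\le\Lambda$ each contribute at least $\mu_k/2$ to this sum. The first group gives

$$|\{\zeta>\Lambda^\theta2^k\}|\ge\mu_k/2>|B_{2^m}|,$$

so (3.5) yields

$$z_m\ge\Lambda^\theta2^k.\tag{3.7}$$

Since $a\ne c$ and $\theta<1$, the geometric series $\sum_{\lambda_j\le\Lambda}(\lambda_j/\Lambda)^{1-\theta}$ is bounded independently of $\Lambda$. Hence the second group contains a row $j=j(k)$ with

$$2^{n(\pi_j-m)}\gtrsim(\lambda_j/\Lambda)^{1-\theta}.\tag{3.8}$$

In this row, let $l$ be the largest $i$ with $w_{j,i}>2^{k-1}$. Then $\pi_j\le l\le m_{k-1}$, and (3.5) gives

$$z_l\ge\lambda_j^\theta2^{k-1}.\tag{3.9}$$

Define

$$e_i^{(k)}=\lambda_j^{\theta-1}\,\big|[w_{j,i+1},w_{j,i}]\cap[2^{k-1},2^k]\big|.$$

This sequence is supported in $[\pi_j,l]$ and has sum $\lambda_j^{\theta-1}2^{k-1}$. For every row $j$ we have $\sum_{k:\,j(k)=j}e_i^{(k)}\le d_{j,i}$. So by (P1),

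$$\bigoplus_{k\in\mathcal K}\big(2^{-i}e_i^{(k)}\big)_i\prec\big(2^{-i}d_{j,i}\big)_{j,i}.\tag{3.10}$$

**Step 3: constructing intervals.** We find an interval $I_k\subset[m_k,m_{k-1}]$ with $\min I_k=m_k$, and a sequence $h^{(k)}\ge0$ supported in $I_k$, such that

$$h^{(k)}\prec\big(2^{-i}e^{(k)}_i\big)_i,\qquad\Big(\sum_{i\in I_k}2^ih_i^{(k)}\Big)^\theta z_{\max I_k}^{1-\theta}\gtrsim2^k.\tag{3.11}$$

Suppose first that $\sum_{i\ge m}e_i^{(k)}\ge\lambda_j^{\theta-1}2^{k-2}$. Take $I_k=[m,l]$ and $h_i^{(k)}=2^{-i}e_i^{(k)}$ on $I_k$. Then (3.11) follows from (3.9), because the powers of $\lambda_j$ cancel.

Otherwise $\sum_{i<m}e_i^{(k)}\ge\lambda_j^{\theta-1}2^{k-2}$. Take $I_k=\{m\}$ and

$$h_m^{(k)}=\frac1{|A_m|}\sum_{i<m}|A_i|\,2^{-i}e_i^{(k)}.$$

This is the average of a function supported in $B_{2^m}$ over a set of measure $|A_m|\ge|B_{2^m}|$. So the first part of (3.11) holds. By (3.8),

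$$2^mh_m^{(k)}\ge2^{n(\pi_j-m)}\lambda_j^{\theta-1}2^{k-2}\gtrsim\Lambda^{\theta-1}2^k.$$

Together with (3.7), this gives the second part.

**Step 4: conclusion.** If $k<k'$ in $\mathcal K$ have the same parity, then $m_{k'-1}\le m_{k+1}<m_k$. Hence $I_k$ and $I_{k'}$ are disjoint. For each parity class, $h=\sum_kh^{(k)}$ satisfies $\|h\|_X\lesssim G$, by (3.11), (3.10) and (3.4). Applying $(M)$ to the two classes bounds the right side of (3.6) by $CG^\theta Q^{1-\theta}$. This proves Theorem A. ∎

**Proof of Corollary 1.** The case $a<b$ follows from Theorem A and (2.1). For $a=b$, Theorem A, §3.1 and (2.1) show that (CKN) holds if and only if both $\mathcal H_{a,a}$ and $\mathcal H_{0,0}$ are bounded. For $h\ge0$,

$$\mathcal H_{a,a}h(r)=\int_r^\infty(\rho/r)^ah(\rho)\,d\rho$$

is nondecreasing in $a$, which gives the stated criterion. Finally, for $a<0$ Hölder's inequality shows that $\mathcal H_{a,a}:L^n\to L^\infty$ is bounded, whereas $\mathcal H_{0,0}:L^n\to L^\infty$ is not. ∎

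## 4. Proof of Theorem B

For sequences,

$$\|\xi_j\|_{L^{p,q}}\simeq\|2^{jn/p}\xi_j\|_{\ell^q}.$$

This is clear for $p=\infty$ and for nonnegative nonincreasing sequences. In general, replace $\xi_j$ by $\sup_{i\ge j}|\xi_i|$. This changes the distribution function by a factor of at most $2$. It changes the right side by a bounded factor, by Young's convolution inequality.

Thus, with $\Delta s_j=s_{j+1}-s_j$, condition $(D_{a,b,c})$ becomes

$$\|2^{j\beta}s_j\|_{\ell^{q_0}}\lesssim\|2^{j\alpha}\Delta s_j\|_{\ell^{q_1}}^\theta\|2^{j\gamma}s_j\|_{\ell^{q_2}}^{1-\theta}.\tag{4.1}$$

Unit vectors force $\beta=\theta\alpha+(1-\theta)\gamma$, and $s_j=1_{\{j<0\}}$ forces (ii). Assume both conditions. We need only consider $s\ne0$ for which the right side is finite.

*If $\alpha\ne\gamma$, then (4.1) holds.* After shifting $s$ and multiplying it by a constant, both norms on the right are comparable to $1$. Then $s_j\lesssim2^{-j\gamma}$ and $|\Delta s_j|\lesssim2^{-j\alpha}$. Note that $\beta$ lies strictly between $\alpha$ and $\gamma$.

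- Let $\alpha>\gamma$. The first bound controls $j\le0$. For $j>0$ we have $s_j\lesssim(1+j)2^{-j\alpha}$, by summing differences from $+\infty$ if $\alpha>0$ and from $0$ otherwise. This suffices.
- Let $\alpha<\gamma$. The first bound controls $j\ge0$. If $\alpha\ge0$, summing from $0$ gives $s_j\lesssim(1+|j|)2^{-j\alpha}$ for $j<0$, which suffices. If $\alpha<0$, then $s_j\lesssim s_{-\infty}+2^{-j\alpha}$ with $s_{-\infty}\lesssim1$. When $s_{-\infty}\neq0$, finiteness of the last norm in (4.1) and (ii) give $(2^{j\beta})_{j<0}\in\ell^{q_0}$, as required.

*If $\alpha=\gamma\ne0$, then (4.1) holds if and only if $\kappa\ge0$.* We have $\|2^{j\alpha}s_j\|_{\ell^{q_1}}\simeq\|2^{j\alpha}\Delta s_j\|_{\ell^{q_1}}$. To see this, sum from $+\infty$ if $\alpha>0$. If $\alpha<0$, sum from $-\infty$, where finiteness forces $s_{-\infty}=0$. Hölder's inequality now gives sufficiency. The sequences $2^{-j\alpha}1_{\{1\le j\le J\}}$ give necessity.

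*If $\alpha=\gamma=0$, then (4.1) holds if and only if $\kappa\ge\theta$.* The sequences $(1-|j|/J)_+$ give necessity. For sufficiency, decrease $q_0$ until $\kappa=\theta$. If $q_2<\infty$, then (4.1) is the one-dimensional Gagliardo–Nirenberg inequality for the piecewise linear interpolant of $s$. If $q_2=\infty$, then $q_1=1$ and $q_0=\infty$, and (4.1) is immediate.

This proves the theorem for $\delta\ne0$.

Let $\delta=0$, and put $\alpha_0=n/p_1-1$ and $\gamma_0=n/p_2$. Then $n/p_0=\theta\alpha_0+(1-\theta)\gamma_0$. Condition $(D_{0,0,0})$ is necessary by §3.1, and the analysis above applies to it. This gives the second clause of (iv). If $a=c$, then $\alpha_0=\gamma_0$ is equivalent to $\alpha=\gamma$. So $(D_{0,0,0})$ imposes nothing further, and Theorem A finishes this case.

It remains to examine $(M)$ when $a\ne c$. Put $\tilde h_i=2^{in/p_1}h_i$ and $\tilde z_i=2^{in/p_2}z_i$. The left side of $(M)$ is comparable to the $\ell^{q_0}$ norm, over $I=[m,l]\in\mathcal I$, of

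$$\Big(\sum_{i=m}^l2^{-(i-m)\alpha_0}\tilde h_i\Big)^\theta\big(2^{-(l-m)\gamma_0}\tilde z_l\big)^{1-\theta}.\tag{4.2}$$

Taking $J$ singletons, with $\tilde h=\tilde z=1$ on them and $0$ elsewhere, forces $\kappa\ge0$.

Conversely, assume (i)–(iv). We claim that (4.2) is at most $C\|\tilde h\|_{\ell^{q_1}(I)}^\theta\tilde z_l^{1-\theta}$. If $(\alpha_0,\gamma_0)\neq(0,0)$, bound $\tilde h_i$ by its maximum on $I$ and sum, using $\gamma_0\ge0$ and $\theta\alpha_0+(1-\theta)\gamma_0\ge0$. If $\alpha_0=\gamma_0=0$, then $q_0=q_2=\infty$, so (iv) gives $q_1=1$ and the claim is immediate. Since the intervals are disjoint and $\kappa\ge0$, Hölder's inequality gives $(M)$. ∎

## 5. Proof of Theorem C

We may assume $f\ge0$ and $f\not\equiv0$. Put

$$g=\omega|\nabla f|\in L^1,\qquad\Omega=1/\omega,\qquad\ell=\Omega'/\Omega.$$

The function $\Omega$ is nondecreasing and extends continuously to $r=0$. By the hypotheses on $\omega$, the function $\ell$ is continuous, nonnegative and nonincreasing.

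The usual substitution $u=\omega f$ gives $|\nabla u|\le g+\ell(|x|)u$. Its error term varies along the level sets of $u$, which prevents a sharp symmetrization. We construct a function $v$ for which the error term is constant on each level set.

### Step 1. A family of profiles

For $R>0$ and $r\ge0$ define

$$M_R(r)=\Omega(R)+\int_R^r\ell(\max\{\rho,R\})\,\Omega(\rho)\,d\rho .$$

This function is jointly continuous in $(R,r)$, and equals $\Omega(r)$ for $r\ge R$. For $r\le R$,

$$M_R(r)=\Omega(R)-\ell(R)\int_r^R\Omega=\Omega(r)+\int_r^R\big(\ell(\rho)-\ell(R)\big)\Omega(\rho)\,d\rho.\tag{5.1}$$

Consequently,

$$M_R\ge\Omega,\qquad0\le M_R'\le\ell(R)\,\Omega,\qquad\omega M_R\ \text{is nonincreasing}.\tag{5.2}$$

For the last assertion, note that $(\omega M_R)'=\ell(R)-\ell(r)\,\omega M_R\le0$ on $(0,R)$.

Also $M_R(0)>0$. This is clear if $\Omega(0)>0$. If $\Omega(0)=0$, then $\ell$ is unbounded near $0$, so the last integral in (5.1) is positive.

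### Step 2. A fixed point

Fix $0<\varepsilon<L$. By Step 1 there is $c_\varepsilon>0$ with $M_R(r)\ge c_\varepsilon$ for all $R\in[\varepsilon,L]$ and $r\ge0$. Let $T=\|f\|_\infty/c_\varepsilon$.

Let $\mathcal C$ be the set of nonincreasing functions $R:(0,T)\to[\varepsilon,L]$. It is convex, and compact in $L^1(0,T)$ by Helly's theorem. For $R\in\mathcal C$ put

$$\Phi_R(t,r)=\int_0^tM_{R(s)}(r)\,ds,\qquad0\le t\le T.$$

This function increases in $t$ at rate at least $c_\varepsilon$. So there is a unique $v_R:\mathbb R^n\to[0,T]$ with

$$f(x)=\Phi_R(v_R(x),|x|).$$

It is continuous and has the same support as $f$. Let $\rho_R(t)\le L$ be the radius of the ball of measure $|\{v_R>t\}|$.

The map $R\mapsto\max\{\varepsilon,\rho_R\}$ sends $\mathcal C$ into itself, and it is continuous. Indeed, if $R_k\to R$ in $L^1$, then $\Phi_{R_k}\to\Phi_R$ uniformly on $[0,T]\times[0,L]$. Hence $v_{R_k}\to v_R$ uniformly. Therefore $\rho_{R_k}(t)\to\rho_R(t)$ for all but countably many $t$, and so in $L^1$.

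By Schauder's theorem there is $R\in\mathcal C$ with $R=\max\{\varepsilon,\rho_R\}$. Fix this $R$, write $\Phi=\Phi_R$ and $v=v_R$, and set

$$H(t)=\int_0^t\ell(R(s))\,ds.$$

### Step 3. The gradient

By (5.2), for all $x,y$,

$$
\begin{aligned}
\max\{c_\varepsilon,\Omega(|y|)\}\,|v(y)-v(x)|&\le|\Phi(v(y),|y|)-\Phi(v(x),|y|)|\\
&\le|f(y)-f(x)|+H(v(x))\Big|\int_{|x|}^{|y|}\Omega\Big|.
\end{aligned}
$$

Thus $v$ is Lipschitz. Letting $y\to x$ gives

$$|\nabla v|\le g+H(v)\quad\text{a.e.}$$

Let $V=v^\star$ and $h_\varepsilon=(|V'|-H(V))_+$. The function $h_\varepsilon$ is radial and vanishes outside $B_L$. For $\lambda>0$, (P4) with $K=H+\lambda$ gives

$$\int(h_\varepsilon-\lambda)_+\le\int\big(|\nabla v|-H(v)-\lambda\big)_+\le\int(g-\lambda)_+ .$$

Hence

$$h_\varepsilon\prec g.\tag{5.3}$$

### Step 4. The function

Let $\tau=V(\varepsilon)$. For $t<\tau$ we have $\rho_R(t)>\varepsilon$, so $\{V>t\}=B_{R(t)}$. Define

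$$F(r)=\int_0^\tau M_{R(t)}(r)\,1_{\{r<R(t)\}}\,dt=\Phi\big(\min\{V(r),\tau\},r\big).$$

The set $\{v>\tau\}$ has measure at most $|B_\varepsilon|$. Outside this set,

$$f(x)=\int_0^\tau M_{R(t)}(|x|)\,1_{\{v(x)>t\}}\,dt .$$

Let $E$ be measurable with $|E|=|B_s|$. Since $\omega M_{R(t)}$ is nonincreasing and $|\{v>t\}|=|B_{R(t)}|$ for $t<\tau$,

$$\int_{E\cap\{v>t\}}\omega M_{R(t)}\le\int_{B_s\cap B_{R(t)}}\omega M_{R(t)} .$$

Integrating in $t$, we obtain

$$\int_E\omega f\le\int_{B_s}\omega F+\|f\|_\infty\int_{B_\varepsilon}\omega.\tag{5.4}$$

We claim that

$$F(r)\le\min\Big\{\|f\|_\infty,\ \int_r^L\Omega\,h_\varepsilon\,d\rho\Big\},\qquad0<r\le L.\tag{5.5}$$

For $r<\varepsilon$ we have $F(r)=\Phi(\tau,r)\le F(\varepsilon)$, so it suffices to treat $r\ge\varepsilon$. For such $r$, (5.1) gives

$$
\begin{aligned}
F(r)&=\int_0^{V(r)}\Omega(R(t))\,dt-\int_0^{V(r)}\ell(R(t))\int_r^{R(t)}\Omega(\rho)\,d\rho\,dt\\
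&=\int_r^L\Omega(\rho)\big(|V'(\rho)|-H(V(\rho))\big)\,d\rho .
\end{aligned}
$$

In the first term we substituted $t=V(\rho)$, using that $R(V(\rho))=\rho$ wherever $V'(\rho)<0$ and $\rho>\varepsilon$. In the second term we used Fubini's theorem. This proves the second bound in (5.5).

For the first bound we may assume $V(r)>0$. The compact set $\{v\ge V(r)\}$ has measure at least $|B_r|$, so it contains a point $x$ with $|x|\ge r$. Since $\Phi$ is nondecreasing in both variables,

$$F(r)=\Phi(V(r),r)\le\Phi(v(x),|x|)=f(x).$$

This proves (5.5).

### Step 5. The limit

By (5.3), the functions $h_\varepsilon$ are uniformly integrable on $B_L$. Along a sequence $\varepsilon\to0$ they converge weakly in $L^1(B_L)$ to a radial function $h\ge0$. The bounds $\int_Eh_\varepsilon\le\int_0^{|E|}g^*$ pass to the limit, so $h\prec g$. Define

$$f^\sharp(r)=\min\Big\{\|f\|_\infty,\ \int_r^L\Omega\,h\,d\rho\Big\}\quad\text{for }r\le L,$$

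and $f^\sharp(r)=0$ for $r>L$. Then $\omega|\nabla f^\sharp|\le h\prec g$.

For each $r>0$, the right side of (5.5) tends to $f^\sharp(r)$. Since $\omega(|x|)$ is locally integrable, dominated convergence in (5.4) gives

$$\int_E\omega f\le\int_{B_s}\omega f^\sharp\qquad\text{whenever }|E|=|B_s|.$$

Thus $\omega f\prec\omega f^\sharp$. ∎

## 6. Proof of Theorem D

Put $g=|x|^{-a}|\nabla f|$. We always have $C_{\rm rad}\le C_{\rm opt}$, so in proving equality we may assume $C_{\rm rad}<\infty$.

**The range $0\le a\le b$.** Testing with a radial function equal to $1$ near the origin gives $|x|^{-b}\in L^1_{\rm loc}$. Hence $a\le b<n$, and Theorem C applies to $\omega(r)=r^{-a}$. Let $h=|x|^{-a}|\nabla f^\sharp|\prec g$. By (P3) with $w=|x|^{a-b}$,

$$|x|^{-b}f\prec|x|^{-b}f^\sharp=\mathcal H_{a,b}h .$$

By (2.1), $\||x|^{-b}f\|_Y\le C_{\rm rad}\|h\|_X\le C_{\rm rad}\|g\|_X$.

**The range $a<0\le b$.** Here $C_{\rm opt}=C_{\rm rad}$ by [MO, Theorem 3.3 and Proposition 3.8], which use the weighted isoperimetric inequality of [ABCMP].

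**The range $b\ge a+1$.** Integrating along rays, as in [MO, Remark 5.9], gives

$$|x|^{-b}|f(x)|\le\int_1^\infty t^a\,|x|^{a+1-b}g(tx)\,dt .$$

The weight $|x|^{a+1-b}$ is nonincreasing. For $|E|=|B_s|$, (P3) therefore gives

$$\int_E|x|^{-b}|f|\le\int_1^\infty t^a\int_{B_s}|x|^{a+1-b}g^\star(tx)\,dx\,dt=\int_{B_s}\mathcal H_{a,b}g^\star .$$

So $|x|^{-b}f\prec\mathcal H_{a,b}g^\star$, and (2.1) applies again.

**The remaining range $a\le b<\min\{0,a+1\}$.** Take $Y=L^\infty$ and $X=L^p$ with $p=n/(1+a-b)\ge n$. Since $b<0$, Hölder's inequality bounds $\mathcal H_{a,b}h(r)$ by a finite multiple of $\|h\|_{L^p}$, with a constant independent of $r$. Equality holds at $r=1$ when $\rho^ah=\rho^{bp'-1}1_{\{\rho>1\}}$. Thus $F=\min\{1,|x|^{bp'}\}$ satisfies

$$1=\||x|^{-b}F\|_\infty=C_{\rm rad}\||x|^{-a}\nabla F\|_p .$$

Let $\varphi(x)=x_1\psi(|x|)$, where $\psi\in C_c^\infty(0,\infty)$ and $\psi(1)=1$. The function $t\mapsto\||x|^{-a}\nabla(F+t\varphi)\|_p$ is even and differentiable at $0$. It therefore equals its value at $0$ up to $o(t)$. On the other hand,

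$$\||x|^{-b}(F+t\varphi)\|_\infty\ge1+|t|.$$

So the quotient for $F+t\varphi$ exceeds $C_{\rm rad}$ for small $t\ne0$. Replacing $F$ by $(F-\eta)_+$ with $\eta$ small, and then mollifying, preserves the strict inequality. Hence $C_{\rm opt}>C_{\rm rad}$. ∎

As an application we obtain a weighted form of Alvino's sharp inequality [Al]. We use the norms $\|u\|_{L^{p,q}}=\|t^{1/p}u^*(t)\|_{L^q(dt/t)}$ for $q\le p$.

**Corollary 2.** *Let $1\le q\le p<\infty$, $0\le a<n/p-1$, $a\le b\le a+1$ and $n/p_0=n/p-1+b-a$. Then*

$$\big\||x|^{-b}f\big\|_{L^{p_0,q}}\le\frac{p\,|B_1|^{(b-a-1)/n}}{n-p(a+1)}\,\big\||x|^{-a}\nabla f\big\|_{L^{p,q}},\qquad f\in C_c^\infty(\mathbb R^n),$$

*and the constant is sharp.*

*Proof.* We have $\|u\|_{L^{p,q}}=n^{1/q}|B_1|^{1/p}\|r^{n/p}u^\star\|_{L^q(dr/r)}$. Put $\alpha=n/p-1-a$. For $h\ge0$, the function $\mathcal H_{a,b}h$ is nonincreasing, and

$$\|r^{n/p_0}\mathcal H_{a,b}h\|_{L^q(dr/r)}\le\alpha^{-1}\|r^{n/p}h\|_{L^q(dr/r)}\le\alpha^{-1}\|r^{n/p}h^\star\|_{L^q(dr/r)}.$$

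The first step is Hardy's inequality. The second is the Hardy–Littlewood inequality, which applies because $q\le p$. Both are asymptotically sharp for $h=\min\{1,r^{-n/p}\}1_{\{r<J\}}$ as $J\to\infty$. Now apply (2.1) and Theorem D. ∎

For $p=q=1$, this shows that the radial constant in [MO, Corollary 5.2(i)] is the best constant also when $a>0$.
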